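\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimb}{\overline{dim}_B}

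\begin{document}

\title{Local dimensions in Moran constructions with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Moran constructions on the real line whose basic intervals may overlap. The maps come from a finite family and may change arbitrarily from step to step. The family is assumed to have commensurable ratios, to have algebraic ratios, or to be exponentially separated. If the ratios used at each step add up to at most one, we prove that a point lies in only subexponentially many distinct basic intervals. In the absence of exact overlaps, it follows that the classical formulas for the dimensions of the limit set, and for the local dimensions and $L^q$-spectrum of every measure on it, remain valid.
\end{abstract}

\maketitle

\section{Introduction}

A Moran construction is an iterated function system whose maps may change from one step to the next. On the line, one prescribes ratios $c_{k,1},\ldots,c_{k,N_k}$ with $\Lambda_k=\sum_i c_{k,i}\le 1$, and at step $k$ replaces each interval by $N_k$ subintervals of these relative lengths. When the subintervals do not overlap and the ratios stay away from zero, the dimensions of the resulting sets and measures are well understood; see \cite{FWW,HRWW,LiWu,RGU}. K\"aenm\"aki, Li and Suomala \cite{KLS} carried this theory to doubling metric spaces and showed that the local dimensions of an arbitrary measure are given by entropy averages. All of these results depend on the separation of the basic sets.

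Overlapping Moran constructions have been treated under a weak separation condition \cite{CDL}, and for almost every parameter under transversality \cite{Nakajima}. Much more is known for a single iterated function system. Under exponential separation, Hochman \cite{Hochman} found the dimension of self-similar measures, Shmerkin \cite{Shmerkin} their $L^q$-dimensions, and Jordan and Rapaport \cite{JR} the dimension of all ergodic measures. After work of Varj\'u \cite{Varju2} and Rapaport \cite{Rapaport}, the separation assumption in Hochman's theorem was recently removed by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}, which settled the exact overlaps conjecture on the line. There are also results for systems driven by a random, uniquely ergodic or Markov process \cite{SSS,Shmerkin,SU}, under quantitative separation or Diophantine assumptions. A general Moran construction has neither self-similarity nor a driving process of this kind.

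The aim of this paper is to show that the separation of the basic intervals can nevertheless be dropped. Suppose that the maps are taken from a finite family whose ratios are commensurable or algebraic, the translations being arbitrary, or from any exponentially separated finite family. Our main result, Theorem \ref{thm:main}, says that for \emph{every} sequence of steps, every point lies in at most
\begin{equation}\label{eq:intro}
  2^{o(n)}\prod_{k=1}^n\max\{1,\Lambda_k\}
\end{equation}
distinct basic intervals of level $n$. Thus the inequality $\Lambda_k\le1$, which classically makes room for disjoint intervals, by itself forces the intervals to be almost disjoint or to coincide. If there are no exact overlaps, we deduce that the formulas of \cite{HRWW,KLS} hold unchanged, for the limit set and for every measure on it. We also prove the exact overlaps conjecture for Moran measures whose entropy stays on one side of the Lyapunov exponent. Without such a condition the conjecture is false for Moran constructions, even when the expected dimension is less than one; see Example \ref{ex:counter}.

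The proof is self-contained, but two of its ideas are borrowed. One is Hochman's principle that convolution increases entropy at unsaturated scales. The other, from \cite{OpenAI,KK}, is to exploit the small entropy of a sum of many independent copies of a block of digits. There are two further difficulties. First, the words that pile up at a point carry no independent measure. We pass to an extremal measure and compare it with a product measure one scale at a time; an extremal quantity plays a related role in \cite{SU}. Second, the entropy hidden in different blocks might all surface on the same sparse set of scales, where most of it would be lost. We exclude this by counting the scales of all blocks at once and by cutting the blocks at random places.

Section \ref{sec:notation} contains the facts about entropy that we need. In Section \ref{sec:digits} we bound the overlaps in an abstract system of digit expansions. The main theorem and its consequences for Moran sets and measures are proved in Section \ref{sec:moran}.

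\section{Notation and preliminaries}\label{sec:notation}

Logarithms are to base $2$. We write $\dimh$, $\dimp$ and $\udimb$ for the Hausdorff, packing and upper box-counting dimensions. The local dimensions $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. If $\mu$ is a Borel probability measure on a compact set $E$ and the lower (upper) local dimension is at least $s$ almost everywhere, then $\dimh(E)\ge s$ (respectively $\dimp(E)\ge s$); see \cite{Falconer}.

Shannon entropy is denoted by $H$. The binary entropy function $h_2$ satisfies
\begin{equation}\label{eq:binary}
  2p(1-p)\le h_2(p)\le 2\sqrt{p(1-p)}.
\end{equation}
Following \cite{Varju1}, for a bounded real random variable $X$ and integers $t<t'$ we set
\[
  H(X;t)=\int_0^1 H(\lfloor 2^tX+s\rfloor)\,ds,\qquad H(X;t,t')=H(X;t')-H(X;t),\qquad \Delta_t(X)=H(X;t,t+1).
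\]
Conditional versions, such as $H(X;t,t'\mid Z)$, are averages of these quantities over the conditional laws. If $X$ is finitely supported, then $H(X;t)\to0$ as $t\to-\infty$, and $H(X;t)=H(X)$ once the atoms are $2^{-t}$ apart. Hence $H(X)=\sum_{t\in\Z}\Delta_t(X)$. If $W$ is uniform on two points at distance $d$, then
\begin{equation}\label{eq:twopoint}
  H(W;t)=\min\{1,2^td\}.
\end{equation}

We also use a random dyadic grid. Let $g$ be a large integer, let $\omega$ be uniform on $[0,2^g)$ and independent of everything else, and put $Q_u(x)=\lfloor 2^u(x+\omega)\rfloor$ for integers $u\ge-g$. Conditioning on $Q_u(X)$ always includes conditioning on $\omega$. Thus $\Delta_u(X)=H(Q_{u+1}(X)\mid Q_u(X))$.

\begin{lemma}\label{lem:basic}
Let $X$ and $X'$ be bounded real random variables, and let $t'=t+m$ with $m\ge1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H(X;t)-t$ is the differential entropy of $X+2^{-t}\zeta$, where $\zeta$ is uniform on $[0,1]$ and independent of $X$.
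\item $0\le H(X;t,t')\le m$. This quantity is translation invariant and concave in the law of $X$. In particular, it does not increase under conditioning and does not decrease when an independent variable is added to $X$.
\item If $|X-X'|\le R2^{-t}$, then $|H(X;t)-H(X';t)|\le\log(2R+3)$.
\item $|H(X;t,t')-H(X';t,t')|\le(m+2)\bigl(\EE\min\{1,2^{t'}|X-X'|\}\bigr)^{1/2}$.
\item If $-g\le u\le t$, then $H(X;t,t'\mid Q_u(X))\ge H(X;t,t')-m2^{u-t}$.
\item If $X$ and $Z$ are finitely supported, then $H(X;t)-H(X;t\mid Z)\le H(X)-H(X\mid Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density of $2^tX+\zeta$ at $y$ is $\PP(y-1<2^tX\le y)$ for almost every $y$. This gives (1) and translation invariance. The rest of (2) follows from the formula
\begin{equation}\label{eq:conditional}
  H(X;t,t')=\int_0^1H\bigl(\lfloor 2^{t'}X+2^ms\rfloor\bigm|\lfloor 2^tX+s\rfloor\bigr)\,ds .
\end{equation}
In (3), the cell of either variable leaves at most $2R+3$ possibilities for the cell of the other. Claim (6) is the data processing inequality.

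For (4), let $p_s$ be the probability that the fine cells of $X$ and $X'$ in \eqref{eq:conditional} differ. Conditioning on whether they differ shows that the two integrands are within $h_2(p_s)+mp_s\le(m+2)\sqrt{p_s}$ of each other. Since $\int_0^1p_s\,ds=\EE\min\{1,2^{t'}|X-X'|\}$, Jensen's inequality gives (4).

For (5), note that $Q_u$ is constant on a given coarse cell in \eqref{eq:conditional} with probability $1-2^{u-t}$. On such a cell the extra conditioning changes nothing, and on any other cell it removes at most $m$ bits.
\end{proof}

A pair $(Y,Y')$ is \emph{exchangeable} if it has the same law as $(Y',Y)$. The law of $Y$ is then the average of the two-point laws $\frac12(\delta_Y+\delta_{Y'})$. The next lemma produces such pairs from entropy.

\begin{lemma}\label{lem:pairs}
Let $Y$ and $Z$ be finitely supported, and suppose that $\Delta_t(Y\mid Z)\ge\alpha>0$. Let $Y'$ be a conditionally independent copy of $Y$ given $Z$ and $Q_t(Y)$. Then
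\[
  \PP\bigl(\alpha^2/8\le 2^t|Y-Y'|\le1\bigr)\ge\alpha^2/4 .
\]
\end{lemma}

\begin{proof}
Let $p$ be the conditional probability that $Y$ lies in the left half of its cell. Since $\EE h_2(p)\ge\alpha$, it follows from \eqref{eq:binary} that $Y$ and $Y'$ lie in different halves with probability $\EE\,2p(1-p)\ge\alpha^2/2$. If they do and $2^t|Y-Y'|<\alpha^2/8$, then $Y$ is within $2^{-t}\alpha^2/8$ of the midpoint of its cell. This has probability $\alpha^2/4$, because $\omega$ is independent of $Y$.
\end{proof}

The following is a one-scale form of the entropy growth phenomenon of \cite{Hochman}.

\begin{lemma}\label{lem:gain}
Let $0<\alpha,\gamma\le1$ and let $m\ge8/\gamma$ be an integer. There are $\delta>0$ and an integer $M\ge m$ with the following property. Suppose that $Y$ is bounded and $H(Y;t-m,t)\le(1-\gamma)m$. If $W$ is independent of $Y$ and uniform on two points at distance $d$, where $\alpha^2/8\le2^td\le1$, then
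\[
  H(Y+W;t-M,t)\ge H(Y;t-M,t)+\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $t=0$ and $W\in\{0,d\}$. Put $\tilde Y=Y+\zeta$, and let $\kappa$ be the total variation distance between the laws of $\tilde Y$ and $\tilde Y+d$. Let $n=\lceil2^m/d\rceil\le2^{m+4}\alpha^{-2}$, and let $P$ be independent and uniform on $\{0,d,\ldots,(n-1)d\}$. Then $H(P;0)\ge m-1$ and $H(P;-m)\le1$. By Lemma \ref{lem:basic}(2) and (3),
\[
  H(\tilde Y+P;-m,0)\ge m-2\qquad\text{and}\qquad H(\tilde Y;-m,0)\le(1-\gamma)m+5 .
\]
The laws of $\tilde Y$ and $\tilde Y+P$ are within $n\kappa$ in total variation, so Lemma \ref{lem:basic}(4) gives $1\le(m+2)\sqrt{n\kappa}$. Hence $\kappa\ge\kappa_0$ for some $\kappa_0=\kappa_0(m,\alpha)>0$.

By Lemma \ref{lem:basic}(1), the difference $H(Y+W;u)-H(Y;u)$ is the mutual information between $W$ and $Y+W+2^{-u}\zeta$. For $u=0$, it is at least $\kappa_0^2/2$ by Pinsker's inequality. For $u=-M$, it is at most $H(W;-M)\le2^{-M}$ by data processing and \eqref{eq:twopoint}. Take $\delta=\kappa_0^2/4$ and $M\ge m$ with $2^{-M}\le\delta$.
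\end{proof}

\section{Counting overlaps via digit systems}\label{sec:digits}

Let $\DD$ be a non-empty family of sequences $D=(D_j)_{j\ge0}$ of finite non-empty subsets of $\R$, and assume that $\DD$ is closed under the left shift. For an interval $I=[a,b)$ of non-negative integers, write
\[
  D_I=\Bigl\{\sum_{j\in I}2^{-j}d_j : d_j\in D_j\Bigr\}.
\]
For $B\subset\R$, let $kB$ be the $k$-fold sumset $B+\cdots+B$. We call $\DD$ a \emph{digit system} if there are $A\ge2$ and $0<\gamma<1$ such that the following conditions hold.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $D_j\subset[-A,A]$ and $\prod_{j\in I}\#D_j\le A2^{(1-\gamma)|I|}$ for all $D\in\DD$ and all $j$ and $I$.
\item\label{D2} For each $K$ there is $L(K)$ such that distinct points of $D_{[0,n)}$ are at least $2^{-L(K)}$ apart whenever $D\in\DD$ and $n\le2K$.
\item\label{D3} For infinitely many $K$, one of the following holds:
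\begin{enumerate}[label=(\alph*)]
\item $L(K)\le AK$;
\item there is a finite set $B$ with $\#(kB)\le(k+1)^{AK}$ for all $k\ge1$, such that each $D_{[0,n)}$ with $D\in\DD$ and $n\le2K$ lies in a dilate $\theta\cdot B$ with $1/A\le|\theta|\le1$.
\end{enumerate}
\end{enumerate}
No bound on $L(K)$ is required in case (b). The next lemma replaces it: although the entropy may sit at extremely small scales, it sits at few of them. The use of independent copies is modelled on \cite{OpenAI,KK}. What matters here is that one set $S$ serves all values of $Z$ on average.

\begin{lemma}\label{lem:fewscales}
Let $B\subset\R$ satisfy $\#(kB)\le(k+1)^L$ for all $k\ge1$. Let $Y$ and $Z$ be finitely supported with $Y\in\theta(Z)\cdot B$, where $1/A\le|\theta(Z)|\le1$. Then for each $\eps>0$ there is $S\subset\Z$ such that
\[
  \#S\le C(A,\eps)L\qquad\text{and}\qquad\sum_{t\notin S}\Delta_t(Y\mid Z)\le\eps L .
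\]
\end{lemma}

\begin{proof}
For $0<\alpha\le1$, let $S_\alpha=\{t:\Delta_t(Y\mid Z)\ge\alpha\}$, $k=\lceil4/\alpha^2\rceil$ and $j=\lceil\log(8A/\alpha^2)\rceil$. Let $\Xi$ be the sum of $k$ independent copies of $X=Y/\theta(Z)$. Then $H(\Xi)\le L\log(k+1)$.

Fix $t\in S_\alpha$. Lemma \ref{lem:pairs} gives an exchangeable pair $(X,X')$ such that $\alpha^2/8\le2^t|X-X'|\le A$ with probability at least $\alpha^2/4$. Take $k$ independent copies of this pair. The law of $\Xi$ is the average of the convolutions of the $k$ corresponding two-point laws. With probability at least $1/2$, one of the pairs satisfies the above inequalities. Lemma \ref{lem:basic}(2) and \eqref{eq:twopoint} therefore give $H(\Xi;t-j,t+j)\ge1/4$.

Since $\sum_{t\in\Z}H(\Xi;t-j,t+j)=2jH(\Xi)$, we obtain
\[
  \#S_\alpha\le8jL\log(k+1)\le C(A)L\log^2(2/\alpha).
\]
Grouping the terms dyadically by size,
\[
  \sum_{t\notin S_\alpha}\Delta_t(Y\mid Z)\le\sum_{i\ge0}2^{-i}\alpha\,\#S_{2^{-i-1}\alpha}\le C'(A)L\,\alpha\log^2(2/\alpha).
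\]
Take $S=S_\alpha$ with $\alpha$ small.
\end{proof}

\begin{proposition}\label{prop:digits}
Let $\DD$ be a digit system and $\eps>0$. There is $C$ such that, for all $D\in\DD$ and all $N$, every interval of length $2^{-N}$ contains at most $C2^{\eps N}$ points of $D_{[0,N)}$.
\end{proposition}

\begin{proof}
In this proof, $C$ denotes constants that depend only on $A$. A \emph{random word} of length $N$ consists of a sequence $D\in\DD$ and random variables $Z_j\in D_j$, $0\le j<N$, with an arbitrary joint law. For $I=[a,b)\subset[0,N)$, put
\[
  X_I=\sum_{j\in I}2^{-j}Z_j,\qquad H_I=H(X_I),\qquad V_I=H(X_I;b),\qquad U_I=H_I-V_I=\sum_{t\ge b}\Delta_t(X_I).
\]
We think of $V_I$ as the visible entropy and of $U_I$ as the hidden entropy. The subscript is omitted when $I=[0,N)$. By \ref{D1}, we have $|X_I|\le2A2^{-a}$ and $H_I\le|I|+\log A$.

For $a\le b\le c$, let $\iota(a,b,c)=H_{[a,b)}+H_{[b,c)}-H_{[a,c)}$. This number is non-negative and bounds the mutual information of $X_{[a,b)}$ and $X_{[b,c)}$. By Lemma \ref{lem:basic}(3) and (6), if $b<c\le d$, then
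\begin{equation}\label{eq:tail}
  H(X_{[a,d)};b,c\mid X_{[a,b)})\ge V_{[b,c)}-\iota(a,b,c)-C .
\end{equation}
Taking $d=c$ and using $H(X_{[a,c)};b)\ge V_{[a,b)}-C$, we find a constant $C_0=C_0(A)$ such that
\begin{equation}\label{eq:subadd}
  U_{[a,c)}\le U_{[a,b)}+U_{[b,c)}+C_0 .
\end{equation}

\emph{Step 1: an extremal word.} Suppose that the proposition fails. Then there is $0<\beta\le1$ such that, for infinitely many $N$, some interval of length $2^{-N}$ contains $2^{2\beta N}$ points of some $D_{[0,N)}$. Choosing one of these points uniformly at random gives a word with $U\ge2\beta N-1$.

Let $F(N)$ be the supremum of $U+\beta H$ over all random words of length $N$. Since $\DD$ is closed under the shift, \eqref{eq:subadd} shows that $F+C_0$ is subadditive. Hence $F(N)/N$ converges to a limit $f\ge2\beta$, and $F(N)+C_0\ge fN$ for all $N$. For each $N$, fix a word with $U+\beta H\ge F(N)-1$. It satisfies
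\begin{equation}\label{eq:hidden}
  U\ge\beta N-C .
\end{equation}
Let $\II$ be a partition of $[0,N)$ into intervals. The numbers $e_U=\sum_{I\in\II}(U_I+C_0)-U$ and $e_H=\sum_{I\in\II}H_I-H$ are non-negative, and
\[
  e_U+\beta e_H\le\sum_{I\in\II}\bigl(F(|I|)+C_0-f|I|\bigr)+C_0+1 .
\]
Moreover, $\sum_{I\in\II}V_I-V=e_H-e_U+C_0\#\II$. So there is a non-decreasing function $\psi\ge1$ with $\psi(n)=o(n)$, independent of $N$ and $\II$, such that
\begin{equation}\label{eq:additive}
  \sum_{I\in\II}H_I-H\le\sum_{I\in\II}\psi(|I|)\qquad\text{and}\qquad\Bigl|\sum_{I\in\II}V_I-V\Bigr|\le\sum_{I\in\II}\psi(|I|).
\end{equation}
We shall contradict the second inequality by showing that part of the entropy hidden in the blocks is visible in the whole word. The parameters are chosen in the order $\alpha,\varrho,m,\delta,M,g,K,J$, each depending only on $\DD$, $\beta$ and the earlier ones. The integer $K$ is taken from \ref{D3}, and $N=JK$.

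\emph{Step 2: the hidden entropy surfaces at many scales.} Let $\xi_1,\ldots,\xi_{J-1}$ be independent, uniform on $\{0,\ldots,K-1\}$, and independent of the word. Put $c_0=0$, $c_i=iK+\xi_i$ and $c_J=N$. The \emph{blocks} $I_i=[c_i,c_{i+1})$ have length less than $2K$. Write $Y_i=X_{I_i}$, so that $X=\sum_iY_i$. In this step, entropies are computed with the cuts fixed, and $\EE$ denotes the average over the cuts.

There are $A_1=A_1(A,\beta)\ge1$ and a deterministic set of integers $S\subset[0,L(K)]$ such that
\begin{equation}\label{eq:lags}
  \#S\le A_1K\qquad\text{and}\qquad\EE\sum_{i=1}^{J-1}\ \sum_{t\ge c_i,\ t-c_i\notin S}\Delta_t(Y_i)\le\beta N/4 .
\end{equation}
Indeed, $\Delta_t(Y_i)=0$ for $t-c_i\ge L(K)$ by \ref{D2}, so in case (a) we may take all integers in $[0,L(K)]$. In case (b), apply Lemma \ref{lem:fewscales} to $Y=2^{c_i}Y_i$ and $Z=(i,\xi_1,\ldots,\xi_{J-1})$, with $i$ uniform on $\{1,\ldots,J-1\}$, and intersect the resulting set with $[0,L(K)]$.

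Let $\alpha=\beta/(4A_1)$. Call a pair $(i,t)$ \emph{good} if
\[
  1\le i<J,\qquad c_{i+1}\le t<N,\qquad t-c_i\in S,\qquad\Delta_t(Y_i)\ge\alpha .
\]
By \eqref{eq:subadd} and \eqref{eq:hidden},
\[
  \sum_{i=1}^{J-1}\sum_{t\ge c_{i+1}}\Delta_t(Y_i)\ge\beta N-CJ-O_K(1).
\]
The terms with $t-c_i\notin S$ contribute at most $\beta N/4$ on average. Those with $t-c_i\in S$ and $\Delta_t(Y_i)<\alpha$ contribute at most $\beta N/4$. Only $O_K(1)$ terms have $t-c_i\in S$ and $t\ge N$. As $\Delta_t\le1$, the expected number of good pairs is at least $\beta N/4$, provided that $K$ and then $J$ are large.

Let $T$ be the set of those $t$ which occur in a good pair. For fixed $t$, the number $n_t=\#\{1\le i<J:t-c_i\in S\}$ is a sum of independent indicators with $\EE n_t\le\#S/K\le A_1$. Thus $\EE n_t^2\le2A_1^2$. There are at most $\sum_{t\in T}n_t$ good pairs, so the Cauchy--Schwarz inequality gives $(\beta N/4)^2\le2A_1^2N\,\EE\#T$. We can therefore fix the cuts so that
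\begin{equation}\label{eq:targets}
  \#T\ge\varrho N,\qquad\text{where }\varrho=\beta^2/(32A_1^2).
\end{equation}

From now on, $\EE$ and $\PP$ refer to the word and the random grid, and $t$ ranges over $[0,N)$. Let $j=j(t)$ be the index with $t\in I_j$. Let $\FF_t$ be generated by $\omega$ and the cells $Q_{t-g}(Y_i)$, $0\le i<J$. Given $\FF_t$, let $Y_0^t,\ldots,Y_{J-1}^t$ be \emph{independent} variables, where $Y_i^t$ has the conditional law of $Y_i$ given its own cell $Q_{t-g}(Y_i)$. Put $X^t=\sum_iY_i^t$. Entropies of these variables are computed with $\FF_t$ fixed, so they are $\FF_t$-measurable random numbers.

\emph{Step 3: the current block is rarely saturated.} Let $O_t$ be the event that $H(Y_j^t;t-m,t)>(1-\gamma/2)m$. We claim that, if $m$, then $g$, and then $K$ are large,
\begin{equation}\label{eq:porous}
  \sum_t\PP(O_t)\le\alpha^2\varrho N/8 .
\end{equation}
Call $t$ \emph{interior} if $t-m\ge c_j$. All but at most $mJ$ values of $t$ are interior. For such $t$, let $P_t=X_{[c_j,t-m)}$. Given $P_t$, the variable $Y_j$ lies within $2A2^{-t}$ of a set with at most $A2^{(1-\gamma)m}$ points. So, whatever else we condition on, its entropy between the scales $t-m$ and $t$ is at most $(1-\gamma)m+C$. This is at most $(1-3\gamma/4)m$ when $m$ is large.

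Fix the cell $Q_{t-g}(Y_j)$ and condition further on $P_t$. By Lemma \ref{lem:basic}(2), the entropy of $Y_j$ between these two scales does not increase, and on $O_t$ it drops by at least $\gamma m/4$. Averaging over the cell, and using Lemma \ref{lem:basic}(2), Lemma \ref{lem:basic}(5) and \eqref{eq:tail}, we get
\begin{align}
  \tfrac{\gamma m}{4}\,\PP(O_t)&\le H(Y_j;t-m,t)-H(Y_j;t-m,t\mid P_t)+m2^{m-g}\notag\\
  &\le H(Y_j;t-m,t)-V_{[t-m,t)}+\iota(c_j,t-m,t)+C,\label{eq:markov}
\end{align}
provided that $m2^{m-g}\le1$.

We sum this over the interior $t$. By \eqref{eq:additive}, the first terms add up to at most
\[
  m\sum_iV_{I_i}\le mV+mJ\psi(2K).
\]
For the next two terms, fix a residue class modulo $m$, and let $\II$ be the partition obtained by cutting the blocks at all integers of this class. Then $\#\II\le N/m+2J$. All but at most $2J$ members of $\II$ are of the form $[t-m,t)$ with $t$ interior and in the class. By \eqref{eq:additive}, the sum of $V_{[t-m,t)}$ over these $t$ is at least $V-\#\II\,\psi(m)-O_m(J)$. The terms $\iota(c_j,t-m,t)$ telescope within each block, so their sum is at most
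\[
  \sum_{I\in\II}H_I-\sum_iH_{I_i}\le\sum_{I\in\II}H_I-H\le\#\II\,\psi(m).
\]
Adding over the $m$ residue classes, we obtain from \eqref{eq:markov} that
\[
  \frac1N\sum_t\PP(O_t)\le\frac{4(2\psi(m)+C)}{\gamma m}+O_{m,\gamma}\Bigl(\frac{\psi(2K)}{K}\Bigr).
\]
This proves \eqref{eq:porous}. We fix such an $m\ge16/\gamma$, and let $\delta$ and $M$ be given by Lemma \ref{lem:gain} for $\alpha$, $\gamma/2$ and $m$. We require $g\ge M$.

\emph{Step 4: comparison with the independent sum.} We claim that
\begin{equation}\label{eq:compare}
  \sum_tH(X;t-M,t)\ge\sum_t\EE H(X^t;t-M,t)-(M+2)\eta N,
  \qquad\eta^2=\Bigl(\frac{2g\psi(2K)}{K}\Bigr)^{1/2}+C2^{-g}.
\end{equation}
For fixed $\omega$, let
\[
  \tau_u=\sum_iH(Q_u(Y_i))-H\bigl(Q_u(Y_0),\ldots,Q_u(Y_{J-1})\bigr).
\]
By data processing and \eqref{eq:additive}, we have $0\le\tau_u\le\sum_iH_{I_i}-H\le J\psi(2K)$. Hence
\[
  \sum_t(\tau_{t+g}-\tau_{t-g})\le2gJ\psi(2K).
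\]
By the chain rule, $\EE(\tau_{t+g}-\tau_{t-g})$ is the expected relative entropy, given $\FF_t$, of the law of $(Q_{t+g}(Y_i))_i$ with respect to the law of $(Q_{t+g}(Y_i^t))_i$. By Pinsker's inequality, we can couple $(Y_i)_i$ and $(Y_i^t)_i$, given $\FF_t$, so that these two tuples of cells agree outside an event of probability $\eps_t$, where $\eps_t^2\le\EE(\tau_{t+g}-\tau_{t-g})$. In particular,
\[
  \sum_t\eps_t\le N\bigl(2g\psi(2K)/K\bigr)^{1/2}.
\]

We must also control the errors inside the cells, since they may accumulate over many blocks. Let $y_{i,u}=\EE(Y_i\mid Q_u(Y_i))$. If the halves of a level $u$ cell have conditional masses $p$ and $1-p$, then the mean of $|y_{i,u+1}-y_{i,u}|$ on that cell is at most $2^{-u}2p(1-p)\le2^{-u}h_2(p)$. Therefore
\[
  \EE|Y_i-y_{i,t+g}|\le\sum_{u\ge t+g}2^{-u}\Delta_u(Y_i).
\]
The same bound holds for $Y_i^t$, because $(\omega,Y_i^t)$ has the same law as $(\omega,Y_i)$. When the tuples of cells agree, so do the corresponding means. Thus
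\[
  \sum_t\EE\min\{1,2^t|X-X^t|\}\le\sum_t\eps_t+2\sum_i\sum_t\sum_{u\ge t+g}2^{t-u}\Delta_u(Y_i)\le\sum_t\eps_t+2^{2-g}\sum_iH_{I_i}\le\eta^2N .
\]
Now $H(X;t-M,t)\ge H(X;t-M,t\mid\FF_t)$. Applying Lemma \ref{lem:basic}(4) conditionally on $\FF_t$, and then Jensen's inequality, we get \eqref{eq:compare}.

\emph{Step 5: the gain.} By independence, $H(X^t;t-M,t)\ge H(Y_j^t;t-M,t)$ for every $t$. Suppose that $t\in T$, and choose a good pair $(i,t)$. Then $i<j$. Let $(Y_i,Y_i')$ be the pair from Lemma \ref{lem:pairs} at level $t$, with $Z$ trivial. Its two members lie in the same cell of level $t-g$, so it remains exchangeable given that cell. Hence the law of $Y_i^t$ is an average of two-point laws. Let $q_t$ be the weight of those whose distance $d$ satisfies $\alpha^2/8\le2^td\le1$. Then $\EE q_t\ge\alpha^2/4$. Outside $O_t$, concavity and Lemma \ref{lem:gain} give
\[
  H(X^t;t-M,t)\ge H(Y_j^t+Y_i^t;t-M,t)\ge H(Y_j^t;t-M,t)+\delta q_t .
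\]
Together with \eqref{eq:targets}, \eqref{eq:porous} and Lemma \ref{lem:basic}(5), this yields
\begin{equation}\label{eq:totalgain}
  \sum_t\EE H(X^t;t-M,t)\ge\sum_tH(Y_{j(t)};t-M,t)-M2^{M-g}N+\delta\alpha^2\varrho N/8 .
\end{equation}
Telescoping shows that $\sum_tH(X;t-M,t)\le MV$, and that $\sum_{t\in I_j}H(Y_j;t-M,t)\ge M(V_{I_j}-M-C)$ for each $j$. Also, $\sum_jV_{I_j}\ge V-J\psi(2K)$ by \eqref{eq:additive}. We insert these estimates in \eqref{eq:compare} and \eqref{eq:totalgain} and divide by $N$ to get
\[
  \frac{\delta\alpha^2\varrho}{8}\le\frac{M(\psi(2K)+M+C)}{K}+M2^{M-g}+(M+2)\eta .
\]
The left-hand side is positive and does not depend on $g$ or $K$. The right-hand side is arbitrarily small if $g$ and then $K$ are large. This is a contradiction.
\end{proof}

\section{Dimensions in overlapping Moran constructions}\label{sec:moran}

Let $\Phi$ be a finite family of maps $f(x)=r(f)x+f(0)$ with $0<|r(f)|<1$, and let $c_{\min}=\min_{f\in\Phi}|r(f)|$. After an affine change of coordinates, we may assume that every $f\in\Phi$ maps $[0,1]$ into itself. Write $\Phi^n$ for the set of $n$-fold compositions. We call $\Phi$ \emph{admissible} if at least one of the following conditions holds.
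\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} All the numbers $|r(f)|$ are integer powers of the same $\lambda\in(0,1)$.
\item\label{A2} All the numbers $r(f)$ are algebraic.
\item\label{A3} There is $c>0$ such that, for infinitely many $n$, we have $|f(0)-f'(0)|\ge c^n$ whenever $f,f'\in\Phi^n$ are distinct and have the same ratio.
\end{enumerate}
Conditions \ref{A1} and \ref{A2} put no restriction on the translations. Condition \ref{A3} is the exponential separation of \cite{Hochman}, weakened to allow exact overlaps. If its inequality holds in $\Phi^n$, then the same bound $c^n$ holds in $\Phi^{n'}$ for all $n'\le n$, as one sees by composing on the right with a fixed map. In particular, $\Phi^s$ is admissible whenever $\Phi$ is.

A \emph{Moran construction over $\Phi$} is an arbitrary sequence of non-empty subfamilies
\[
  \Phi_k=\{f_{k,1},\ldots,f_{k,N_k}\}\subset\Phi,\qquad k\ge1.
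\]
Put $c_{k,i}=|r(f_{k,i})|$ and $\Lambda_k=\sum_ic_{k,i}$. Let $\Sigma_n$ be the set of words $\iii=i_1\cdots i_n$ with $1\le i_k\le N_k$, and let $\Sigma_\infty$ be the set of infinite such words. For $\iii\in\Sigma_n$, write
\[
  f_\iii=f_{1,i_1}\circ\cdots\circ f_{n,i_n},\qquad E_\iii=f_\iii([0,1]),\qquad c_\iii=c_{1,i_1}\cdots c_{n,i_n},
\]
and let $[\iii]\subset\Sigma_\infty$ be the corresponding cylinder. The \emph{limit set} is $E=\bigcap_n\bigcup_{\iii\in\Sigma_n}E_\iii$. For $\iii\in\Sigma_\infty$, we denote by $\iii|_n$ its prefix of length $n$, and by $x_\iii=\Pi(\iii)$ the single point of $\bigcap_nE_{\iii|_n}$. The construction has \emph{no exact overlaps} if distinct words of equal length give distinct maps.

In the language of \cite{KLS}, this is a spatially symmetric construction from which the disjointness axiom has been removed. The following is our main result. It counts maps rather than words, so exact overlaps are allowed.

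\begin{theorem}\label{thm:main}
Let $\Phi$ be admissible, $\eps>0$ and $R\ge1$. There is $C=C(\Phi,\eps,R)$ such that every Moran construction over $\Phi$ satisfies
\[
  \#\{f_\iii:\iii\in\Sigma_n\text{ and }|f_\iii(0)-x|\le Rc_\iii\}\le C2^{\eps n}\prod_{k=1}^n\max\{1,\Lambda_k\}
\]
for all $x\in\R$ and $n\ge1$.
\end{theorem}

If there are no exact overlaps, then some point lies in at least $\prod_{k\le n}\Lambda_k$ of the intervals $E_\iii$, since this is their total length. So the bound is sharp when all $\Lambda_k\ge1$, and trivially also when all $\Lambda_k\le1$. In the latter case it is a non-autonomous form of the asymptotically weak separation condition of Feng \cite{Feng}. Barral and Feng \cite{BF} verified that condition for certain self-similar systems with the help of \cite{Shmerkin}.

\begin{proof}
We first reduce to constructions with a single ratio at each step, by grouping words according to their ratio as in \cite{SSS}. Choose $\gamma\in(0,1)$ small and $s$ large, so that all ratios in $\Phi^s$ have modulus at most $1/2$ and
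\[
  3(s+1)^{\#\Phi}c_{\min}^{-\gamma s}\le2^{\eps s/2}.
\]
Call a non-empty family $\Psi\subset\Phi^s$ \emph{thin} if its maps have a common ratio $\sigma$ and $\#\Psi\le|\sigma|^{-(1-\gamma)}$.

Consider the maps obtained by composing $s$ consecutive steps of the construction, and let $\Lambda$ be the product of $\max\{1,\Lambda_k\}$ over these steps. These maps have at most $(s+1)^{\#\Phi}$ different ratios. At most $\Lambda/|\sigma|$ of them have ratio $\sigma$, and those can be divided into at most $3\Lambda|\sigma|^{-\gamma}$ thin families. Altogether, at most $2^{\eps s/2}\Lambda$ thin families are needed.

We may assume that $n=sl$, at the cost of replacing $R$ by $R+1$ and multiplying $C$ by $(\#\Phi)^s$. It now suffices to prove the following for every sequence $(\Psi_k)_{k\ge0}$ of thin families, with ratios $\sigma_k$ and products $\rho_k=\sigma_0\cdots\sigma_{k-1}$: an interval of length $2R|\rho_l|$ contains at most $C2^{\eps sl/2}$ points of
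\[
  G_l=\{f(0):f\in\Psi_0\circ\cdots\circ\Psi_{l-1}\},
\]
where $C$ does not depend on the sequence.

The integers $j_k=\lfloor-\log|\rho_k|\rfloor$ are strictly increasing. Put $D_{j_k}=\{2^{j_k}\rho_kf(0):f\in\Psi_k\}$, and put $D_j=\{0\}$ for all other $j$. Then $G_l=D_{[0,j_l)}$, $|\rho_l|\le2^{-j_l}$ and $j_l\le sl\log(1/c_{\min})$. Let $\DD$ consist of all shifts of all sequences $D$ obtained in this way. By Proposition \ref{prop:digits}, it only remains to check that $\DD$ is a digit system.

The digits lie in $[-1,1]$, and thinness gives $\prod_{j\in I}\#D_j\le c_{\min}^{-s}2^{(1-\gamma)|I|}$. This is \ref{D1}. Next, let $I=[a,a+n')$ with $n'\le2K$, and let $k$ be the first index with $j_k\ge a$. Then
\[
  2^aD_I=\theta\cdot\{f(0):f\in\Psi_k\circ\cdots\circ\Psi_{k+p-1}\},
\]
where $0\le p\le2K$ and $\theta=2^a\rho_k$ satisfies $c_{\min}^s\le|\theta|\le1$. The maps on the right have a common ratio and belong to the finite set $\Phi^{sp}$. This gives \ref{D2}, and it shows that \ref{A3} implies case (a) of \ref{D3} for infinitely many $K$.

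In the other two cases, let $B$ be the set of values at $0$ of compositions of at most $2Ks$ maps from $\Phi$. Recall that
\[
  f_1\circ\cdots\circ f_p(0)=\sum_{i=1}^pr(f_1)\cdots r(f_{i-1})f_i(0).
\]
Below, the implied constants depend only on $\Phi$ and $s$. Under \ref{A1}, each element of $B$ is a combination, with coefficients in $\{-1,0,1\}$, of the $O(K)$ numbers $\lambda^if(0)$, where $f\in\Phi$ and $0\le i\le O(K)$. Hence $\#(kB)\le(2k+1)^{O(K)}$.

Under \ref{A2}, fix a basis $e_1,\ldots,e_d$ of the number field generated by the ratios, with $e_1=1$. Multiplication by each ratio is given by a rational matrix; let $q$ be a common denominator of all their entries. Each element of $B$ is then a combination of the boundedly many numbers $q^{-2Ks}e_if(0)$, with integer coefficients of modulus at most $2^{O(K)}$. Hence $\#(kB)\le(k2^{O(K)})^{O(1)}$.

In both cases $\#(kB)\le(k+1)^{O(K)}$, which is case (b) of \ref{D3}.
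\end{proof}

We now show that the entropy average formula of \cite[Theorem 4.3]{KLS} survives the overlaps. Let $\nu$ be a Borel probability measure on $\Sigma_\infty$. For $\iii\in\Sigma_\infty$, let $p_k(\iii,i)=\nu([\iii|_{k-1}i])/\nu([\iii|_{k-1}])$, which is defined almost everywhere. For $0<r<1$, let $\Sigma(r)$ be the set of finite words $\jjj$ such that $c_\jjj\le r$ and no proper prefix of $\jjj$ has this property. Every Borel probability measure on $E$ is of the form $\Pi\nu$, so the following theorem covers all of them.

\begin{theorem}\label{thm:local}
Suppose that a Moran construction over an admissible family has no exact overlaps and that $\Lambda_k\le1$ for all $k$. Let $\nu$ be a Borel probability measure on $\Sigma_\infty$ and let $\mu=\Pi\nu$. Then
\[
  \ldimloc(\mu,x_\iii)=\liminf_{n\to\infty}\frac{\log\nu([\iii|_n])}{\log c_{\iii|_n}}=\liminf_{n\to\infty}\frac{\sum_{k=1}^n\sum_ip_k(\iii,i)\log p_k(\iii,i)}{\sum_{k=1}^n\sum_ip_k(\iii,i)\log c_{k,i}}
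\]
for $\nu$-almost all $\iii$, and the same holds for $\udimloc$ with upper limits. Moreover, for each $q>0$,
\[
  \sum_Q\mu(Q)^q=2^{o(m)}\sum_{\jjj\in\Sigma(2^{-m})}\nu([\jjj])^q\qquad\text{as }m\to\infty,
\]
where $Q$ ranges over the dyadic intervals of length $2^{-m}$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. For $\jjj\in\Sigma(r)$, let $B_\jjj$ be the closed $r$-neighbourhood of $E_\jjj$. The words in $\Sigma(r)$ have length $O(1+\log(1/r))$ and satisfy $c_\jjj\ge c_{\min}r$. Applying Theorem \ref{thm:main} with $R=1+1/c_{\min}$ to each possible length, we get
\begin{equation}\label{eq:multiplicity}
  \#\{\jjj\in\Sigma(r):x\in B_\jjj\}\le Cr^{-\eps}\qquad\text{for all }x\in\R .
\end{equation}
Thus $\sum_{\jjj\in\Sigma(r)}\mu(B_\jjj)\le Cr^{-\eps}$. It follows that the cylinders with $\nu([\jjj])\le r^{2\eps}\mu(B_\jjj)$ have total mass at most $Cr^\eps$. By the Borel--Cantelli lemma, for almost every $\iii$ and all small $r=2^{-m}$, the prefix $\jjj\in\Sigma(r)$ of $\iii$ satisfies
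\[
  \nu([\jjj])\le\mu(B(x_\iii,r))\le\mu(B_\jjj)\le r^{-2\eps}\nu([\jjj]).
\]
Letting $\eps\downarrow0$ gives the first equality, for both lower and upper limits.

The second equality follows as in \cite{KLS}. The variables $\log p_k(\iii,i_k)$ and $\log c_{k,i_k}$ have uniformly bounded second moments, because $N_k\le\#\Phi$. By the strong law for martingale differences \cite[Section VII.9]{Feller}, their partial sums differ by $o(n)$ from the sums of their conditional expectations. The denominators are comparable to $n$, and the claim follows.

Finally, each $E_\jjj$ with $\jjj\in\Sigma(2^{-m})$ meets at most two of the intervals $Q$. By \eqref{eq:multiplicity}, each $Q$ meets at most $C2^{\eps m}$ of the sets $E_\jjj$. Hence each of the two sums is at most $C_q2^{(q+1)\eps m}$ times the other.
\end{proof}

We turn to the limit set. Define $s_n$ by $\prod_{k=1}^n\sum_ic_{k,i}^{s_n}=1$, and let $s_*$ and $s^*$ be the lower and upper limits of $s_n$. For non-overlapping constructions, the next result is due to Hua, Rao, Wen and Wu \cite{HRWW}; see also \cite[Theorem 4.6]{KLS}.

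\begin{theorem}\label{thm:sets}
Suppose that a Moran construction over an admissible family has no exact overlaps and that $\Lambda_k\le1$ for all $k$. Then $\dimh(E)=s_*$ and $\dimp(E)=\udimb(E)=s^*$.
\end{theorem}

\begin{proof}
For $s>0$, let $Z_n(s)=\sum_{\iii\in\Sigma_n}c_\iii^s$, and let $\nu_s$ be the product measure with $\nu_s([\iii])=c_\iii^s/Z_n(s)$ for $\iii\in\Sigma_n$.

If $s<s_*$, then $Z_n(s)\ge1$ for all large $n$. By Theorem \ref{thm:local}, the lower local dimension of $\Pi\nu_s$ is at least $s$ almost everywhere, so $\dimh(E)\ge s$. If $s<s^*$, then $Z_n(s)\ge1$ for infinitely many $n$, and in the same way $\dimp(E)\ge s$.

If $s>s_*$, then $Z_n(s)\le1$ for infinitely many $n$, so $\dimh(E)\le s$. If $s>s^*$, then $\nu_s([\iii])\ge c_\iii^s$ for all long words. Hence $\#\Sigma(r)\le(c_{\min}r)^{-s}$ for small $r$, and $\udimb(E)\le s$.
\end{proof}

For product measures we can dispense with the assumption $\Lambda_k\le1$. Given probability vectors $(p_{k,i})_{i=1}^{N_k}$, let $\nu$ be their product and call $\mu=\Pi\nu$ a \emph{Moran measure}. Put
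\[
  h_k=-\sum_ip_{k,i}\log p_{k,i}\qquad\text{and}\qquad\chi_k=-\sum_ip_{k,i}\log c_{k,i}.
\]

\begin{theorem}\label{thm:measures}
Let $\mu$ be a Moran measure of a construction over an admissible family, with no exact overlaps. Then, for $\mu$-almost all $x$,
\[
  \liminf_{n\to\infty}\frac{\sum_{k=1}^n\min\{h_k,\chi_k\}}{\sum_{k=1}^n\chi_k}\le\ldimloc(\mu,x)\le\min\biggl\{1,\liminf_{n\to\infty}\frac{\sum_{k=1}^nh_k}{\sum_{k=1}^n\chi_k}\biggr\},
\]
and the same holds for $\udimloc$ with upper limits. In particular, the bounds coincide if $h_k\le\chi_k$ for all $k$, or if $h_k\ge\chi_k$ for all $k$.
\end{theorem}

\begin{proof}
By the strong law of large numbers, for almost every $\iii$,
\begin{equation}\label{eq:lln}
  -\log\nu([\iii|_n])=\sum_{k\le n}h_k+o(n)\qquad\text{and}\qquad-\log c_{\iii|_n}=\sum_{k\le n}\chi_k+o(n).
\end{equation}
The upper bounds follow, since $\mu(B(x_\iii,c_{\iii|_n}))\ge\nu([\iii|_n])$ and local dimensions on the line are at most one almost everywhere.

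For the lower bounds, fix $0<\eps<1$ and divide the steps into consecutive blocks of length $s\ge1/\eps$. Let $h$ and $\chi$ be the sums of $h_k$ and $\chi_k$ over a block. Call a word on this block \emph{typical} if its probability is within a factor $2^{\eps s}$ of $2^{-h}$ and its contraction is within a factor $2^{\eps s}$ of $2^{-\chi}$. By Chebyshev's inequality, we can choose $s$ so that the typical words have total probability at least $1-\eps$ in every block. Their contractions add up to at most $2^{h-\chi+2\eps s}$. The contractions of all words on a block add up to at most $(\#\Phi)^s$.

For $n=sl$, let $W_n$ be the set of words in $\Sigma_n$ which have at most $2\eps l$ atypical blocks and for which both errors in \eqref{eq:lln} are at most $\eps n$ in modulus. Almost every $\iii$ satisfies $\iii|_n\in W_n$ for all large $l$. Let $r_n=2^{-\sum_{k\le n}\chi_k-\eps n}$, so that $r_n\le c_\jjj$ for $\jjj\in W_n$, and let $B_\jjj$ be the closed $r_n$-neighbourhood of $E_\jjj$.

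There are at most $2^l$ choices for the positions of the atypical blocks. For each choice, apply Theorem \ref{thm:main} to $\Phi^s$ with $R=2$. This shows that every point lies in at most
\[
  M_n=C\,2^{\sum_{k\le n}\max\{0,h_k-\chi_k\}+O(\eps n)}
\]
of the sets $B_\jjj$, $\jjj\in W_n$, where the implied constant depends only on $\Phi$. Hence the words $\jjj\in W_n$ with $\mu(B_\jjj)\ge2^{\eps n}M_n\nu([\jjj])$ have total mass at most $2^{-\eps n}$. By the Borel--Cantelli lemma, for almost every $\iii$ and all large $l$,
\[
  \mu(B(x_\iii,r_n))\le2^{\eps n}M_n\nu([\iii|_n])\le C\,2^{-\sum_{k\le n}\min\{h_k,\chi_k\}+O(\eps n)} .
\]
The ratios $r_n/r_{n+s}$ are bounded and $\sum_{k\le n}\chi_k$ is comparable to $n$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

In view of the self-similar case, one might expect that $\dimh(E)=\min\{1,s_*\}$ whenever there are no exact overlaps. The next example shows that this is false, and that the lower bound of Theorem \ref{thm:measures} can be attained when it differs from the upper bound.

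\begin{example}\label{ex:counter}
We construct a Moran set with no exact overlaps, over four maps of ratio $1/2$, such that $s_*=s^*=1/2$ and $\dimh(E)=1/4$.

Let $T_0=1$. For $j\ge1$, let $m_j=2^jT_{j-1}$, $S_j=2^jm_j$ and $T_j=2^jS_j$. The number $\tau=\sum_{j\ge0}2^{-T_j}$ is irrational, so the four maps $x\mapsto(x+d)/2$, $d\in\{0,1,\tau,1+\tau\}$, have no exact overlaps. For $j\ge2$, divide the steps $S_j<k\le S_{j+1}$ into periods of length $4m_j$. Use all four maps in the first $m_j$ steps of each period, and only $x\mapsto x/2$ at all other steps, including $k\le S_2$. The steps with four maps have density $1/4$, so $s_n\to1/2$. Theorem \ref{thm:measures}, with uniform weights, gives $\dimh(E)\ge1/4$.

A point of $E$ has the form $\sum_k2^{-k}d_k$. Discard the terms with $k>T_j$, and replace $\tau$ by $\sum_{i<j}2^{-T_i}\in2^{-T_{j-1}}\Z$. This moves the point by $O(2^{-T_j})$. After the replacement, the sum over one period of length $4m_j$ takes at most $2^{m_j+T_{j-1}+1}$ values. So $E$ is covered by
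\[
  4^{S_j}\,2^{(m_j+T_{j-1}+1)T_j/(4m_j)}=2^{(1/4+o(1))T_j}
\]
intervals of length $O(2^{-T_j})$, and $\dimh(E)\le1/4$.
\end{example}

Theorem \ref{thm:main} also controls individual slices and projections of planar Moran sets.

\begin{example}
Let $(b_k)$ be a bounded sequence of integers $b_k\ge2$, and let $\Gamma_k\subset\{0,\ldots,b_k-1\}^2$ be arbitrary non-empty sets. Put
\[
  F=\Bigl\{\sum_{k\ge1}(b_1\cdots b_k)^{-1}d_k:d_k\in\Gamma_k\Bigr\}.
\]
For irrational $\tau$, the map $\pi(x,y)=x+\tau y$ sends this construction to a Moran construction on the line. It satisfies \ref{A2}, has no exact overlaps, and has $\Lambda_k=\#\Gamma_k/b_k$. Theorem \ref{thm:main} bounds the number of squares of level $n$ that meet a fibre of $\pi$. Therefore \emph{every} line $\ell$ of irrational slope satisfies
\[
  \udimb(F\cap\ell)\le\limsup_{n\to\infty}\frac{\sum_{k=1}^n\max\{0,\log(\#\Gamma_k/b_k)\}}{\sum_{k=1}^n\log b_k}.
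\]
If $\#\Gamma_k\le b_k$ for all $k$, then Theorem \ref{thm:sets} gives $\dimh(\pi F)=s_*=\dimh(F)$ for every irrational $\tau$. For constant sequences, these statements follow from \cite{Shmerkin} and \cite{Hochman}, respectively.
\end{example}

We end with some comments on the assumptions.

\begin{remark}
(1) The finiteness of $\Phi$ cannot simply be omitted. The construction $\Phi_k=\{x/4,\ x/4+4^{-k^2}\}$ has no exact overlaps and $s_n=1/2$ for all $n$, but its limit set has dimension zero.

(2) Admissibility is used only to obtain \eqref{eq:lags}. We do not know whether Theorem \ref{thm:main} holds for every finite family. The remaining case is that of families which have incommensurable ratios, at least one of them transcendental, and which fail \ref{A3}.

(3) For sets, admissibility is not needed if only the translations change from step to step. Let $\Phi$ be any finite family, suppose that $N_k=N$ and $r(f_{k,i})=r_i$ for all $k$, and assume that there are no exact overlaps. Then $\dimh(E)=\min\{1,s\}$, where $\sum_i|r_i|^s=1$. The upper bound is clear. For the lower bound, note that some $\sigma$ is the ratio of at least $|\sigma|^{-s}(m+1)^{-N}$ words of length $m$. In each block of $m$ steps, keep only these words, and discard some of them if necessary so that $\lfloor1/|\sigma|\rfloor$ remain. The resulting construction satisfies \ref{A1}. Apply Theorem \ref{thm:sets} and let $m\to\infty$. For a constant sequence this is the exact overlaps theorem for self-similar sets \cite{OpenAI,KK}.
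\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} J.~Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, \emph{Math. Z.} 298 (2021), 359--383.

\bibitem{CDL} Y.-S. Cao, Q.-R. Deng and M.-T. Li, Moran-type iterated function systems and dimensions of Moran self-similar sets, arXiv:2601.11023.

\bibitem{Falconer} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Feng} D.-J. Feng, Gibbs properties of self-conformal measures and the multifractal formalism, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 787--812.

\bibitem{FWW} D.-J. Feng, Z.-Y. Wen and J.~Wu, Some dimensional results for homogeneous Moran sets, \emph{Sci. China Ser. A} 40 (1997), 475--482.

\bibitem{Hochman} M.~Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

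\bibitem{HRWW} S.~Hua, H.~Rao, Z.-Y. Wen and J.~Wu, On the structures and dimensions of Moran sets, \emph{Sci. China Ser. A} 43 (2000), 836--852.

\bibitem{JR} T.~Jordan and A.~Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, \emph{Proc. Lond. Math. Soc.} 122 (2021), 191--206.

\bibitem{KLS} A.~K\"aenm\"aki, B.~Li and V.~Suomala, Local dimensions in Moran constructions, \emph{Nonlinearity} 29 (2016), 807--822.

\bibitem{KK} S.~Kittle and C.~Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

\bibitem{LiWu} J.~Li and M.~Wu, Pointwise dimensions of general Moran measures with open set condition, \emph{Sci. China Math.} 54 (2011), 699--710.

\bibitem{Nakajima} Y.~Nakajima, Transversal family of non-autonomous conformal iterated function systems, arXiv:2308.13213.

\bibitem{OpenAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint no.~148, github.com/openai/math, 2026.

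\bibitem{Rapaport} A.~Rapaport, Proof of the exact overlaps conjecture for systems with algebraic contractions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022), 1357--1377.

\bibitem{RGU} L.~Rempe-Gillen and M.~Urba\'nski, Non-autonomous conformal iterated function systems and Moran-set constructions, \emph{Trans. Amer. Math. Soc.} 368 (2016), 1979--2017.

\bibitem{SSS} S.~Saglietti, P.~Shmerkin and B.~Solomyak, Absolute continuity of non-homogeneous self-similar measures, \emph{Adv. Math.} 335 (2018), 60--110.

\bibitem{Shmerkin} P.~Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.

\bibitem{SU} P.~Shmerkin and S.~Usuki, Markov-driven self-similar measures and non-homogeneous slicing, arXiv:2611.00962.

\bibitem{Varju1} P.~P. Varj\'u, Absolute continuity of Bernoulli convolutions for algebraic parameters, \emph{J. Amer. Math. Soc.} 32 (2019), 351--397.

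\bibitem{Varju2} P.~P. Varj\'u, On the dimension of Bernoulli convolutions for all transcendental parameters, \emph{Ann. of Math.} 189 (2019), 1001--1011.

\end{thebibliography}

\end{document}
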